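\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathscr B}
\newcommand{\En}{\mathscr E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varepsilon}

\title{{\bf Harnack Inequalities of All Powers for Functional SDEs with Multiplicative Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension-free Harnack inequality is proved, for every power $p>1$, for the functional solution of a delay SDE with multiplicative noise. Earlier results need $p$ to exceed a threshold, even without delay. As $p\downarrow1$, the constant in the exponent is $\exp[O(1/(p-1))]$ if the diffusion coefficient has bounded oscillation, and $O((p-1)^{-\beta})$ with $\beta=(\kappa+\sqrt{\kappa^2-1})^2$ if it has ellipticity ratio $\kappa$. For coefficients of linear growth the log-Harnack inequality persists, and the threshold for $p$ is quadratic in the distance of the initial points. Examples show that all three rates are sharp.
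\end{abstract}

\noindent AMS subject Classification: 60H10, 34K50, 47D07.\\
\noindent Keywords: Harnack inequality, functional solution, delay SDE, multiplicative noise, F\"ollmer drift.

\section{Introduction}

Wang's Harnack inequality \cite{W97} compares $(P_tf(y))^p$ with $P_tf^p(x)$, with a constant independent of the dimension. Under a curvature bound it holds for all $p>1$, and the coupling by change of measure of \cite{ATW} gives the same range for delay equations with additive noise \cite{ES}. For multiplicative noise without delay, the log-Harnack inequality is proved in \cite{RW,W11} (see \cite{AC} for another proof), but the inequality with power is obtained in \cite{W11} only for $p>(1+\delta/\lambda)^2$. Here $\delta$ bounds the oscillation of the diffusion coefficient and $\lambda$ is its ellipticity constant. Wang and Yuan \cite{WY} extended both results to delay equations, with the same kind of threshold. Lower bounds on the power also appear in later work such as \cite{SWY,LLW,WWY}. In this paper we remove the threshold and determine how the constant grows as $p\downarrow1$.

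Let $r_0>0$, let $\C=C([-r_0,0];\R^d)$ carry the uniform norm $\|\cdot\|_\infty$, and let $B$ be a $d$-dimensional Brownian motion. Consider
\begin{equation}\label{1.1}
\dd X(t)=\{Z(t,X(t))+b(t,X_t)\}\dd t+\si(t,X(t))\dd B(t),\qquad X_0\in\C,
\end{equation}
where $X_t(r)=X(t+r)$ for $r\in[-r_0,0]$. The coefficients
\[
\si:[0,\infty)\times\R^d\to\R^d\otimes\R^d,\quad Z:[0,\infty)\times\R^d\to\R^d,\quad b:[0,\infty)\times\C\to\R^d
\]
are measurable, bounded on bounded sets, and continuous in the second variable.\footnote{In \cite{WY} the coefficients may be random. Coefficients independent of $B$ are covered here by conditioning. Arbitrary adapted ones have to be excluded: if $d=1$, $\si=1$, $b=0$ and $Z(t,\omega)$ is the drift of the Brownian bridge driven by $B$ on $[0,1]$, then $X(1)=X(0)$ and no Harnack inequality holds at time $r_0+1$.} We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert--Schmidt norms. Our basic assumption is the following.

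\paragraph{(A)} \emph{$\si$ is invertible, and there are constants $K_1,K_2,K_4\ge0$ and $K_3>0$ such that for all $t\ge0$, $x,y\in\R^d$ and $\xi,\eta\in\C$,}
\begin{enumerate}
\item[$(A1)$] $|\si(t,\eta(0))^{-1}\{b(t,\xi)-b(t,\eta)\}|\le K_1\|\xi-\eta\|_\infty$;
\item[$(A2)$] $\|\si(t,x)-\si(t,y)\|\le K_2|x-y|$;
\item[$(A3)$] $\|\si(t,x)^{-1}\|\le K_3$;
\item[$(A4)$] $\|\si(t,x)-\si(t,y)\|_{HS}^2+2\langle x-y,Z(t,x)-Z(t,y)\rangle\le K_4|x-y|^2$.
\end{enumerate}
We also consider two further conditions, again for all $t,x,y$.

\paragraph{(B)} \emph{$|(\si(t,x)-\si(t,y))^*(x-y)|\le\delta|x-y|$ for a constant $\delta\ge0$.}

\paragraph{(C)} \emph{$\|\si(t,x)\|\le\kappa/K_3$ for a constant $\kappa>1$.}

\medskip
The assumption of \cite{WY} is {\bf (A)} with $1\land|x-y|$ in place of $|x-y|$ in $(A2)$. It implies {\bf (A)} and {\bf (B)} with $\delta=K_2$. Condition {\bf (C)} implies {\bf (B)} with $\delta=2\kappa/K_3$.

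Under {\bf (A)}, $\si$ is Lipschitz, $Z$ is one-sided Lipschitz, and $b$ is locally Lipschitz with linear growth. So \eqref{1.1} has a unique non-explosive strong solution $X^\xi$ with $X_0^\xi=\xi$; see \cite{RS,SWY}. Let $P_Tf(\xi)=\E f(X_T^\xi)$ for $f$ in the space $\B_b(\C)$ of bounded measurable functions. We study the inequality
\begin{equation}\label{H}
(P_Tf(\eta))^p\le P_Tf^p(\xi)\,\e^{\Phi},\qquad 0\le f\in\B_b(\C).
\end{equation}
As observed in \cite{WY}, it is necessary that $T>r_0$. Throughout,
\[
q=\frac p{p-1},\qquad s_T=1\land(T-r_0),\qquad \rho=|\xi(0)-\eta(0)|,\qquad \ell=\|\xi-\eta\|_\infty.
\]
The letter $C$ denotes positive constants depending only on $r_0,K_1,\dots,K_4$, and on $\delta$ or $\kappa$ when {\bf (B)} or {\bf (C)} is assumed. They do not depend on $d,p,T,f,\xi,\eta$.

\begin{thm}\label{T1}
Assume {\bf (A)}, and let $T>r_0$ and $\xi,\eta\in\C$.
\begin{enumerate}
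\item[$(1)$] If {\bf (B)} holds, then for every $p>1$ the inequality \eqref{H} holds with
\[
\Phi=\e^{Cq}\,\frac{\rho^2}{s_T}+Cq\,\ell^2.
\]
\item[$(2)$] If {\bf (C)} holds, then for every $p>1$ the inequality \eqref{H} holds with
\[
\Phi=Cq^{\beta}\,\frac{\rho^2}{s_T}+Cq\,\ell^2,\qquad \beta:=\big(\kappa+\sqrt{\kappa^2-1}\big)^2.
\]
\item[$(3)$] Under {\bf (A)} alone, \eqref{H} holds for every $p>(1+K_2K_3\rho)^2$. More precisely, if $R>\rho$ and $p>p_R:=(1+K_2K_3R)^2$, one can take
\[
\Phi=\frac{Cp}{p-p_R}\cdot\frac{R^2}{R^2-\rho^2}\Big(\frac{\rho^2}{s_T}+\ell^2\Big).
\]
Consequently $P_T$ is strong Feller, and
\begin{equation}\label{LH}
P_T\log f(\eta)\le\log P_Tf(\xi)+C\Big(\frac{\rho^2}{s_T}+\ell^2\Big),\qquad 1\le f\in\B_b(\C).
\end{equation}
\end{enumerate}
\end{thm}

Under the assumption of \cite{WY}, part (1) upgrades the log-Harnack inequality of \cite[Theorem 1.1]{WY}, which is the limit case $p\to\infty$, to all $p>1$. In \cite[Theorem 4.1]{WY} one needs $p>(1+K_2K_3)^2$, and the exponent contains an additive constant; here the exponent vanishes when $\xi=\eta$. To our knowledge the full range of $p$ is new also without delay; see Remark \ref{R1}. Part (3) removes the bound on the oscillation of $\si$ from \cite[Theorem 1.1]{WY}. We do not optimize the numerical value of $C$.

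Small powers $p$ correspond to high integrability of the heat kernel, as the next result shows.

\begin{cor}\label{C1}
Assume {\bf (A)} and {\bf (B)}. Let $T>r_0$ and $p>1$, and let $\Phi_p(\xi,\eta)$ be the exponent in Theorem $\ref{T1}(1)$.
\begin{enumerate}
\item[$(1)$] The laws $P_T(\xi,\cdot)$ of $X_T^\xi$, $\xi\in\C$, are mutually equivalent, and
\[
\Big\|\frac{\dd P_T(\eta,\cdot)}{\dd P_T(\xi,\cdot)}\Big\|_{L^q(P_T(\xi,\cdot))}\le\e^{\Phi_p(\xi,\eta)/p}.
\]
Thus their R\'enyi divergences of all finite orders are finite.
\item[$(2)$] If $\mu$ is an invariant probability measure of $P_T$, then $P_T(\eta,\cdot)$ has a density $p_T(\eta,\cdot)$ w.r.t.\ $\mu$, and
\[
\|p_T(\eta,\cdot)\|_{L^q(\mu)}\le\Big(\int_\C\e^{-\Phi_p(\xi,\eta)}\mu(\dd\xi)\Big)^{-1/p}.
\]
Moreover, $P_T$ maps $L^p(\mu)$ into the continuous functions on $\C$.
\end{enumerate}
\end{cor}

For additive noise, the exponent in \eqref{H} is linear in $q$. One may ask whether this remains true for multiplicative noise, and whether {\bf (B)} can be dropped. Both answers are negative. We say that an equation satisfies $H(p,\Lambda)$ if \eqref{H} holds at $T=r_0+1$ with $\Phi=\Lambda\ell^2$ for all $\xi,\eta\in\C$.

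\begin{thm}\label{T2}
Let $p>1$, and consider equations with $Z=b=0$.
\begin{enumerate}
\item[$(1)$] Let $\delta>0$. Suppose that $H(p,\Lambda)$ holds for all equations on $\R^2$ with $\|\si^{-1}\|\le1+\delta$ and $\|\si(t,x)-\si(t,y)\|_{HS}\le\delta(1\land|x-y|)$. Then
\[
\Lambda\ge\tfrac14\big(\e^{2\delta^2/(p-1)}-1\big).
\]
\item[$(2)$] Let $\kappa>1$. Suppose that $H(p,\Lambda)$ holds for all equations on $\R$ with $1\le\si\le\kappa$ and $|\si(t,x)-\si(t,y)|\le|x-y|$. Then
\[
\Lambda\ge\tfrac14(2p-2)^{-\beta}.
\]
\item[$(3)$] For every $L>0$ there is an equation on $\R$, independent of $p$ and satisfying {\bf (A)} with $K_2=K_3=K_4=1$, with the following property. If $y\ge2$ and $Ly>4p$, then \eqref{H} fails for $T=r_0+1$, $\xi\equiv-L$, $\eta\equiv y$ and every finite $\Phi$.
\end{enumerate}
\end{thm}

So the exponential rate in Theorem \ref{T1}(1) and the exponent $\beta$ in Theorem \ref{T1}(2) are optimal. Taking $L=y$ in (3), we see that at distance $\rho$ the inequality may fail for all $p<\rho^2/16$, whereas it holds for $p>(1+\rho)^2$. We do not determine the best $c$ in the rate $\e^{c/(p-1)}$, nor the best constant in this quadratic threshold.

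The proof uses the F\"ollmer drift and the associated variational formula \cite{F,BD}, a well-known route to functional inequalities \cite{Le}. The coupling has a drift which is singular at the coupling time, as in \cite{W11}, and treats the delay as in \cite{ES,WY}. The new point is that the time at which the coupling acts is chosen according to $f$. Lemma \ref{L2} is a stochastic counterpart of the reverse H\"older estimates for optimal trajectories of Cardaliaguet and Cannarsa \cite{Ca,CC}, and the example for Theorem \ref{T2}(2) is adapted from their example of a non-Lipschitz value function.

Theorem \ref{T1} is proved in Section 2, Corollary \ref{C1} in Section 3, and Theorem \ref{T2} in Section 4.

\section{Proof of Theorem \ref{T1}}

We begin with the idea of the argument. Fix $T,\xi,\eta$ and $f$. Replacing $f$ by $f+\vv$ and letting $\vv\downarrow0$ at the end, we may assume $\inf f>0$. We work with the augmented filtration of $B$. Let $Y=X^\eta$ and
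\[
\dd\Q=\frac{f(Y_T)}{P_Tf(\eta)}\,\dd\PP .
\]
The density martingale $M$ is bounded and bounded away from $0$. Hence $\dd M=M\langle u,\dd B\rangle$ for a progressive process $u$ which is square integrable under both $\PP$ and $\Q$. By the Girsanov theorem, $W(t)=B(t)-\int_0^tu(s)\dd s$ is a $\Q$-Brownian motion on $[0,T]$, and
\begin{equation}\label{Y}
\dd Y(t)=\{Z(t,Y(t))+b(t,Y_t)+\si(t,Y(t))u(t)\}\dd t+\si(t,Y(t))\dd W(t).
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2(\Q)$, and put
\[
\En(v)=\int_0^T\|v(t)\|_2^2\,\dd t,\qquad \En=\En(u),\qquad a(t)=\|u(t)\|_2 .
\]
Since $\log M_T=\int_0^T\langle u,\dd W\rangle+\frac12\int_0^T|u|^2\dd t$, we have
\begin{equation}\label{F}
\log P_Tf(\eta)=\E_\Q\log f(Y_T)-\tfrac12\En .
\end{equation}
Call a progressive process $v$ \emph{admissible} if $\En(v)<\infty$ and the equation
\begin{equation}\label{Xv}
\dd X(t)=\{Z(t,X(t))+b(t,X_t)+\si(t,X(t))v(t)\}\dd t+\si(t,X(t))\dd W(t),\quad X_0=\xi,
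\end{equation}
has a solution on $[0,T]$ with $X_T=Y_T$ a.s. The proof has three steps.

\medskip\noindent{\bf (i)} For every admissible $v$ and every $p\ge1$,
\begin{equation}\label{key}
p\log P_Tf(\eta)\le\log P_Tf^p(\xi)+\tfrac12\{\En(v)-p\En\}.
\end{equation}
In particular, if $\xi=\eta$, then $\En(v)\ge\En$ for every admissible $v$.

\medskip\noindent{\bf (ii)} Admissible controls can be built by pushing $X$ onto $Y$ at any prescribed time $\tau\in(0,s_T]$.

\medskip\noindent{\bf (iii)} The push can be chosen so that $\En(v)\le p\En+2\Phi$.

\medskip
For {\bf (iii)} under {\bf (B)}, we let $X$ copy the control $u$ and push only during $[\tau/2,\tau)$. The extra cost is a fixed multiple of the energy that $u$ spends at time scale $\tau$. That multiple need not be small, but there are many scales, and at one of them $u$ spends only a small fraction of $\En$.

\subsection{Proof of (i)}

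Let $\zeta_n=T\land\inf\{t:\int_0^t|v|^2\dd s\ge n\}$ and
\[
R_n=\exp\Big[-\int_0^{\zeta_n}\langle v,\dd W\rangle-\frac12\int_0^{\zeta_n}|v|^2\dd t\Big].
\]
Under $R_n\Q$, the process $W(t)+\int_0^{t\land\zeta_n}v\,\dd s$ is a Brownian motion. Let $X^n$ be the solution of \eqref{1.1} driven by it, with $X_0^n=\xi$. By the Jensen inequality,
\[
\log P_Tf^p(\xi)=\log\E_\Q[R_nf^p(X_T^n)]\ge p\,\E_\Q\log f(X_T^n)-\tfrac12\En(v).
\]
By pathwise uniqueness, $X_T^n=X_T=Y_T$ on $\{\zeta_n=T\}$, and $\Q(\zeta_n=T)\to1$. Since $\log f$ is bounded, letting $n\to\infty$ and using \eqref{F} gives \eqref{key}. The last assertion is the case $p=1$.

\subsection{Proof of (ii)}

Let $\tau\in(0,s_T]$, and let $k\ge0$ be a deterministic, locally integrable function on $[0,\tau)$ with $\int_0^\tau k\,\dd t=\infty$. Let $A(t,x)$ be a progressive vector field, Lipschitz in $x$, such that $|A(t,0)|$ and the Lipschitz constant are a.s.\ integrable on $[0,\tau]$. Assume that
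\begin{equation}\label{g}
\langle x-Y(t),\,A(t,x)-\si(t,Y(t))u(t)\rangle\le g(t)|x-Y(t)|
\end{equation}
for a progressive process $g\ge0$ with $\int_0^\tau\|g\|_2^2\,\dd t<\infty$. Writing $D=X-Y$, consider on $[0,\tau)$ the equation
\begin{equation}\label{X}
\begin{split}
\dd X(t)={}&\{Z(t,X(t))+b(t,Y_t)+A(t,X(t))-k(t)D(t)\}\dd t\\
&+\si(t,X(t))\dd W(t),\qquad X_0=\xi.
\end{split}
\end{equation}
It has no delay in $X$. Its diffusion coefficient is Lipschitz, and its drift is continuous and one-sided Lipschitz in space, with bounds that are a.s.\ locally integrable in time. So it has a unique solution by Krylov's theorem on monotone equations \cite[Theorem 3.1.1]{PR}. Set $X(t)=Y(t)$ for $t\in[\tau,T]$, and define
\[
w(t)=\begin{cases}\si(t,X(t))^{-1}\{A(t,X(t))-k(t)D(t)\},&t<\tau,\\ u(t),&t\ge\tau,\end{cases}
\]
\[
j(t)=\si(t,X(t))^{-1}\{b(t,Y_t)-b(t,X_t)\}.
\]
Finally, let $m$ solve
\begin{equation}\label{m}
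m'=\|g\|_2-km\ \text{ on }[0,\tau),\qquad m(0)=\rho .
\end{equation}

\begin{prp}\label{P1}
Assume {\bf (A)}. Then
\begin{equation}\label{Dj}
\|D(t)\|_2\le\e^{K_4t/2}m(t)\ \ (t<\tau),\qquad \En(j)^{1/2}\le C\Big(\ell+\int_0^\tau\|g\|_2\,\dd t\Big).
\end{equation}
If $\En(w)<\infty$, then $v=w+j$ is admissible.
\end{prp}

\begin{proof}
By \eqref{Y}, \eqref{g}, \eqref{X}, $(A4)$ and the It\^o formula, for $t<\tau$,
\begin{equation}\label{Ito}
\dd|D|^2\le\{(K_4-2k)|D|^2+2g|D|\}\dd t+2\langle D,(\si(t,X)-\si(t,Y))\dd W\rangle .
\end{equation}
Let $\chi(t)=\exp[\int_0^tk\,\dd s-K_4t/2]$ and $\zeta_n=\inf\{t:\chi(t)|D(t)|\ge n\}$. The function $\varphi_n(t)=\|(\chi D)(t\land\zeta_n)\|_2$ satisfies
\[
\varphi_n(t)^2\le\rho^2+2\int_0^t\chi\,\|g\|_2\,\varphi_n\,\dd s .
\]
Hence $\varphi_n(t)\le\rho+\int_0^t\chi\|g\|_2\,\dd s$. The Fatou lemma gives the first bound in \eqref{Dj}, because
\[
m(t)=\rho\,\e^{-\int_0^tk}+\int_0^t\e^{-\int_s^tk}\,\|g(s)\|_2\,\dd s .
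\]
This formula also shows that $m\le\rho+\int_0^\tau\|g\|_2\,\dd t$, and that $m(t)\to0$ as $t\uparrow\tau$.

Next, \eqref{Ito} and $(A2)$ give
\[
\dd\sqrt{\vv+|D|^2}\le\Big(g+\frac{K_4}2|D|\Big)\dd t+\dd N_\vv,
\]
where $N_\vv$ is a martingale with $\dd\langle N_\vv\rangle\le K_2^2|D|^2\dd t$. We apply the Doob inequality and let $\vv\downarrow0$. For $t_1\in[0,\tau)$ this yields
\begin{equation}\label{sup}
\begin{split}
\Big\|\sup_{t_1\le t<\tau}|D(t)|\Big\|_2\le{}&\|D(t_1)\|_2+\int_{t_1}^\tau\Big(\|g\|_2+\frac{K_4}2\|D\|_2\Big)\dd t\\
&+2K_2\Big(\int_{t_1}^\tau\|D\|_2^2\,\dd t\Big)^{1/2}.
\end{split}
\end{equation}
The right side tends to $0$ as $t_1\uparrow\tau$. So $D(t)\to0$ a.s., and $X$ is continuous on $[0,T]$. For $t_1=0$, the right side is at most $C(\rho+\int_0^\tau\|g\|_2\,\dd t)$. By $(A1)$,
\[
|j(t)|\le K_1\Big(\ell\lor\sup_{s<\tau}|D(s)|\Big)1_{\{t\le\tau+r_0\}},
\]
and the second bound in \eqref{Dj} follows.

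Finally, let $\En(w)<\infty$ and $v=w+j$. Then \eqref{Xv} is \eqref{X} on $[0,\tau)$. Its integral form extends to $t=\tau$ by continuity, and on $[\tau,T]$ it is \eqref{Y}. Since $\tau\le T-r_0$, we have $X_T=Y_T$.
\end{proof}

\subsection{Proof of (iii) under (B)}

We use the Hardy inequality and its dual:
\begin{equation}\label{Hardy}
\int_0^\infty\Big(\frac1t\int_0^t\phi\,\dd s\Big)^2\dd t\le4\int_0^\infty\phi^2\dd t,\qquad
\int_0^\infty\Big(\int_t^\infty\frac{\phi(s)}s\,\dd s\Big)^2\dd t\le4\int_0^\infty\phi^2\dd t .
\end{equation}
The energy of $u$ at scale $\tau$ is measured by
\[
J(\tau)=\int_{\tau/2}^\tau a^2\,\dd t+\frac1\tau\Big(\int_0^\tau a\,\dd t\Big)^2 .
\]

\begin{lem}\label{L1}
Assume {\bf (A)} and {\bf (B)}. There is a constant $C_0\ge1$, depending only on $r_0,K_1,\dots,K_4,\delta$, such that for $\tau\in(0,s_T]$ and $\vv\in[\tau,1]$ some admissible $v$ satisfies
\[
\En(v)\le(1+\vv)\En+C_0\Big\{J(\tau)+\frac{\rho^2}\tau+\frac{\ell^2}\vv\Big\}.
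\]
\end{lem}

\begin{proof}
Take
\[
A(t,x)=\si(t,x)u(t),\qquad k(t)=\frac{1_{[\tau/2,\tau)}(t)}{\tau-t}.
\]
By {\bf (B)}, \eqref{g} holds with $g=\delta|u|$. Solving \eqref{m}, we get for $t\in[\tau/2,\tau)$
\[
k(t)m(t)=\frac2\tau\Big(\rho+\delta\int_0^{\tau/2}a\,\dd s\Big)+\delta\int_{\tau/2}^t\frac{a(s)}{\tau-s}\,\dd s .
\]
The second inequality in \eqref{Hardy}, in the variable $\tau-t$, gives
\[
\int_0^\tau(km)^2\dd t\le C\{\rho^2/\tau+J(\tau)\}.
\]
Now $w=u+h$, where $h=-k\,\si(\cdot,X)^{-1}D$ vanishes outside $[\tau/2,\tau)$. So $(A3)$ and \eqref{Dj} imply
\[
\En(w)\le\En+\int_{\tau/2}^\tau a^2\dd t+2\En(h)\le\En+C\Big\{\frac{\rho^2}\tau+J(\tau)\Big\},
\qquad \En(j)\le C\{\ell^2+\tau J(\tau)\}.
\]
The lemma follows from $\En(w+j)\le(1+\vv)\En(w)+2\vv^{-1}\En(j)$ and $\tau\le\vv$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}(1)$]
By the Fubini theorem and \eqref{Hardy},
\[
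\int_0^{s_T}J(\tau)\,\frac{\dd\tau}\tau\le(\log2+4)\En\le5\En .
\]
Let $\vv=1/(2q)$ and $n=5C_0/\vv$. The interval $[\e^{-n}\vv s_T,\vv s_T]$ has measure $n$ w.r.t.\ $\dd\tau/\tau$. Hence it contains a point $\tau$ with $C_0J(\tau)\le\vv\En$. Since $1+2\vv\le p$, Lemma \ref{L1} gives an admissible $v$ with
\[
\En(v)-p\En\le2C_0q\Big(\e^{10C_0q}\,\frac{\rho^2}{s_T}+\ell^2\Big).
\]
Now apply \eqref{key}.
\end{proof}

\subsection{Proof of (iii) under (C)}

We now use the minimality of $u$ stated in {\bf (i)}. Let
\[
\alpha=\frac1\beta=\big(\kappa-\sqrt{\kappa^2-1}\big)^2\in(0,1),\qquad \gamma=\frac{1+\alpha}2\in\Big(\frac12,1\Big).
\]
A direct computation gives
\begin{equation}\label{ga}
\gamma^2=\kappa^2\alpha .
\end{equation}

\begin{lem}\label{L2}
Assume {\bf (A)} and {\bf (C)}. Then
\[
I(\tau):=\int_0^\tau a^2\,\dd t\le C(\tau/s_T)^\alpha\,\En,\qquad \tau\in(0,s_T].
\]
\end{lem}

\begin{proof}
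The process $u$ does not depend on $\xi$, so we may take $\xi=\eta$. We compare $u$ with a control which starts more slowly and catches up at time $\tau$.

(a) For $t\in(0,\tau)$ let
\[
c(t)=\Big(\frac t\tau\Big)^{1-\gamma},\quad \nu(t)=\frac t{c(t)}-t,\quad k(t)=\frac{1-\gamma}{\nu(t)},\quad A(t,x)=c(t)\si(t,Y(t))u(t).
\]
Then $k$ is integrable near $0$, and $k(t)\sim(\tau-t)^{-1}$ near $\tau$. Condition \eqref{g} holds with $g=(1-c)|\si(\cdot,Y)u|$. Put $\theta(t)=\|\si(t,Y(t))u(t)\|_2$, so that $K_3\theta\le\kappa a$ by {\bf (C)}. We claim that
\begin{equation}\label{sc}
\int_0^\tau(c\theta+km)^2\dd t\le\frac1\gamma\int_0^\tau c\,\theta^2\dd t .
\end{equation}
Write $y=c\theta$, $z=\gamma m/\nu$ and $\lambda=\gamma^{-1}-1$. Then
\[
km=\lambda z,\qquad m'=(c^{-1}-1)y-\lambda z,\qquad \nu'=\gamma c^{-1}-1 .
\]
Using $2yz\le y^2+z^2$, we get
\[
(\gamma m^2/\nu)'=2zm'-\gamma^{-1}z^2\nu'\le(c^{-1}-1)y^2-\lambda z^2 .
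\]
By the Cauchy--Schwarz inequality and $1+\lambda=\gamma^{-1}$, it follows that
\[
\gamma(y+\lambda z)^2\le y^2+\lambda z^2\le c\,\theta^2-(\gamma m^2/\nu)' .
\]
Since $m(t)^2\le t\int_0^t\theta^2\dd s$, we have $m^2/\nu\to0$ as $t\downarrow0$. Integration gives \eqref{sc}.

(b) By $(A3)$ and \eqref{Dj}, $\|w\|_2\le K_3\e^{K_4\tau/2}(c\theta+km)$ on $[0,\tau)$. Hence \eqref{sc} and \eqref{Dj} imply
\[
\En(w)\le\En-I(\tau)+\frac{\kappa^2}\gamma\int_0^\tau c\,a^2\dd t+C\tau I(\tau),\qquad \En(j)\le C\tau I(\tau).
\]
In particular, $\En(w)\le C\En$. By {\bf (i)},
\[
\En\le\En(w+j)\le\En(w)+2\sqrt{\En(w)\En(j)}+\En(j).
\]
As $\tau I(\tau)\le\En$, we obtain
\begin{equation}\label{rev}
I(\tau)\le\frac{\kappa^2}\gamma\int_0^\tau\Big(\frac t\tau\Big)^{1-\gamma}a(t)^2\dd t+C\sqrt{\tau I(\tau)\En},\qquad\tau\in(0,s_T].
\end{equation}

(c) Let $G(\tau)=\int_0^\tau t^{-\gamma}I(t)\dd t$. The integral in \eqref{rev} equals $I(\tau)-(1-\gamma)\tau^{\gamma-1}G(\tau)$. By \eqref{ga}, $\kappa^2/\gamma=\gamma/\alpha=1+(1-\gamma)/\alpha$. So \eqref{rev} gives
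\[
\gamma\tau^{\gamma-1}G\le I+C\sqrt{\tau I\En}\le(1+C\tau^{1-\gamma})I+C\tau^\gamma\En .
\]
Using $(1+x)^{-1}\ge1-x$, we find that $\Psi(\tau)=\tau^{-\gamma}G(\tau)$ satisfies
\[
\Psi'=\tau^{-2\gamma}(I-\gamma\tau^{\gamma-1}G)\ge-C\tau^{-\gamma}(\Psi+\En).
\]
Since $\tau^{-\gamma}$ is integrable on $(0,1)$, it follows that
\[
\Psi(\tau)\le C\{\Psi(s_T)+\En\}\le Cs_T^{-\alpha}\En .
\]
Finally, $I$ is increasing, so $I(\tau/2)\le2\tau^{\gamma-1}G(\tau)=2\tau^\alpha\Psi(\tau)$. This proves the lemma on $(0,s_T/2]$. On $(s_T/2,s_T]$ it follows from $I\le\En$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}(2)$]
By Lemma \ref{L2},
\[
J(\tau)\le2I(\tau)\le C_1(\tau/s_T)^\alpha\En
\]
for a constant $C_1\ge1$. Take $\vv=1/(2q)$ and $\tau=s_T\{\vv/(C_0C_1)\}^\beta$. Then $\tau\le\vv$ and $C_0J(\tau)\le\vv\En$. So Lemma \ref{L1} gives $\En(v)-p\En\le Cq^\beta\rho^2/s_T+Cq\ell^2$, and \eqref{key} completes the proof.
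\end{proof}

\begin{rem}\label{R1}
If $b=0$, then in Theorem \ref{T1}(1) and (2) one may replace $(A2)$ by non-explosion of \eqref{1.1} together with local Lipschitz continuity of $\si(t,\cdot)$, locally uniformly in $t$. Indeed, $j=0$ in this case. Equation \eqref{X} can be solved up to its explosion time, and the bound on $\varphi_n$ excludes explosion before $\tau$. By {\bf (B)}, the last term of \eqref{sup} can be replaced by $2\delta\sqrt{\tau-t_1}$. Taking $f$ to be a function of $\xi(-r_0)$, we thus remove the threshold from \cite[Theorem 1.1(2)]{W11} for deterministic, locally Lipschitz coefficients.
\end{rem}

\subsection{Proof of (iii) under (A) alone}

\begin{proof}[Proof of Theorem $\ref{T1}(3)$]
We add a barrier which keeps $|D|$ below $R$. Let $\tau=s_T$, $k(t)=(\tau-t)^{-1}$ and $\lambda=1+K_4+2K_2^2$. For $|x-Y(t)|<R$ put
\[
A(t,x)=\si(t,x)u(t)-\Big\{K_2|u(t)|+\frac{\lambda R^2}{R^2-|x-Y(t)|^2}\Big\}(x-Y(t)).
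\]
By $(A2)$, \eqref{g} holds with $g=0$. Truncating the denominator, we can solve \eqref{X} up to the first time at which $y:=|D|^2/R^2$ reaches $1$. Before that time,
\[
\dd y\le\Big(K_4-\frac{2\lambda}{1-y}\Big)y\,\dd t+\dd N,\qquad \dd\langle N\rangle\le4K_2^2y^2\dd t,
\]
for a local martingale $N$. Therefore
\[
\dd\log\frac1{1-y}\le-\frac{\lambda y}{(1-y)^2}\,\dd t+\frac{\dd N}{1-y}.
\]
By optional stopping, $y$ does not reach $1$ before $\tau$, and
\begin{equation}\label{bar}
\int_0^\tau\Big\|\frac{\lambda D}{1-y}\Big\|_2^2\,\dd t\le\lambda R^2\log\frac{R^2}{R^2-\rho^2}\le\frac{\lambda R^2\rho^2}{R^2-\rho^2}.
\end{equation}
So $X$ is defined on $[0,\tau)$, and the proof of Proposition \ref{P1} applies with $m(t)=\rho(\tau-t)/\tau$. On $[0,\tau)$ we have
\[
|w|\le(1+K_2K_3R)|u|+K_3\frac{\lambda|D|}{1-y}+K_3k|D|,
\]
and $w=u$ afterwards. Together with \eqref{Dj} and \eqref{bar}, this gives
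\[
\En(v)^{1/2}\le(p_R\En)^{1/2}+\Theta,\qquad \Theta^2=\frac{CR^2}{R^2-\rho^2}\Big(\frac{\rho^2}{s_T}+\ell^2\Big).
\]
Hence $\En(v)\le p\En+\frac p{p-p_R}\Theta^2$, and \eqref{key} proves \eqref{H}.

For $f\ge1$, the Jensen inequality and \eqref{H} give
\[
P_T\log f(\eta)\le p\log P_Tf^{1/p}(\eta)\le\log P_Tf(\xi)+\Phi .
\]
Letting $p\to\infty$ and then $R\to\infty$ proves \eqref{LH}. By duality, \eqref{LH} bounds the relative entropy of the law of $X_T^\eta$ w.r.t.\ that of $X_T^\xi$. The Pinsker inequality then shows that these laws are continuous in total variation, so $P_T$ is strong Feller.
\end{proof}

\section{Proof of Corollary \ref{C1}}

(1) By \eqref{H}, the functional $f\mapsto P_Tf(\eta)$ has norm at most $\e^{\Phi_p(\xi,\eta)/p}$ on $L^p(P_T(\xi,\cdot))$. This gives absolute continuity and, by duality, the bound on the density. Equivalence follows by exchanging $\xi$ and $\eta$.

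(2) Multiply \eqref{H} by $\e^{-\Phi_p(\xi,\eta)}$ and integrate w.r.t.\ $\mu(\dd\xi)$. By invariance,
\[
|P_Tf(\eta)|\le\|f\|_{L^p(\mu)}\Big(\int_\C\e^{-\Phi_p(\xi,\eta)}\mu(\dd\xi)\Big)^{-1/p}.
\]
The density and its bound follow by duality. The last factor is bounded for $\eta$ in bounded sets. Hence, for $f\in L^p(\mu)$, the function $P_Tf$ is the locally uniform limit of the functions $P_T(f1_{\{|f|\le n\}})$, which are continuous by the strong Feller property. \qed

\section{Sharpness: proof of Theorem \ref{T2}}

Parts (1) and (2) reduce to deterministic control problems. Let $t_0>0$ and $t_1=t_0+1$. For a bounded Lipschitz function $\si:[t_0,t_1]\times\R^d\to\R^d\otimes\R^d$, define
\[
S(x,z)=\inf\Big\{\frac12\int_{t_0}^{t_1}|u|^2\dd t:\ \phi'=\si(t,\phi)u,\ \phi(t_0)=x,\ \phi(t_1)=z\Big\}.
\]
Put $\si^\vv(t,x)=\si(t_0+(t\land1),\vv x)$. The Lipschitz constant of $\si^\vv$ in $x$ tends to $0$ with $\vv$.

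\begin{lem}\label{L3}
If the equation with coefficients $\si^\vv$ and $Z=b=0$ satisfies $H(p,\Lambda)$ for all small $\vv>0$, then
\[
S(x,z)\le pS(y,z)+\Lambda|x-y|^2,\qquad x,y,z\in\R^d.
\]
\end{lem}

\begin{proof}
The process $V=\vv X$ solves $\dd V=\vv\,\si(t_0+t,V)\dd B$ on $[0,1]$. We use the Freidlin--Wentzell theorem for bounded Lipschitz coefficients \cite[Theorem 5.6.7]{DZ}, with time as an extra coordinate. It says that for $V(0)=x$, the variables $V(1)$ satisfy the large deviation principle with speed $\vv^{-2}$ and good rate function $S(x,\cdot)$.

Apply $H(p,\Lambda)$ with $\xi\equiv x/\vv$, $\eta\equiv y/\vv$ and $f(\zeta)=1_{\{|\vv\zeta(-r_0)-z|<r\}}$. Taking logarithms, multiplying by $\vv^2$ and letting $\vv\downarrow0$, we get
\[
-pS(y,z)\le-\inf_{|z'-z|\le r}S(x,z')+\Lambda|x-y|^2 .
\]
Now let $r\downarrow0$ and use the lower semicontinuity of $S(x,\cdot)$.
\end{proof}

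Below, $\chi_n(r)=(1-n|r|)^+$, and $S_n$ is the action associated with $\si_n$.

\begin{proof}[Proof of Theorem $\ref{T2}(1)$]
Let $\lambda=2\delta^2/(p-1)$ and $t_0=(\e^\lambda-1)^{-1}$, so that $\log(t_1/t_0)=\lambda$. Define
\[
\si_n(t,x)=\begin{pmatrix}\sqrt{t_1/t}&0\\ \delta\chi_n(x_2-2\delta\sqrt t)&1\end{pmatrix}.
\]
For small $\vv$, the coefficient $\si_n^\vv$ belongs to the class in the statement. Take
\[
x=(0,0),\qquad y=(0,2\delta\sqrt{t_0}),\qquad z=(\lambda\sqrt{t_1},2\delta\sqrt{t_1}).
\]
The control $u(t)=(t^{-1/2},0)$ leads from $y$ to $z$, so $S_n(y,z)\le\lambda/2$.

Now let $u=(u_1,u_2)$ lead from $x$ to $z$ along $\phi$. The first coordinate gives $\int t^{-1/2}u_1\dd t=\lambda$, whence $\int u_1^2\dd t\ge\lambda$ by the Cauchy--Schwarz inequality. For large $n$, there is a first time $t_*$ at which $\phi_2(t)=2\delta\sqrt t-1/n$. Until then $\phi_2'=u_2$, so
\[
\int_{t_0}^{t_1}u_2^2\,\dd t\ge\frac{(2\delta\sqrt{t_*}-1/n)^2}{t_*-t_0}\ge\Big(2\delta-\frac1{n\sqrt{t_0}}\Big)^2 .
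\]
We apply Lemma \ref{L3} and let $n\to\infty$ to obtain
\[
\frac\lambda2+2\delta^2\le\frac{p\lambda}2+4\delta^2t_0\Lambda .
\]
Since $(p-1)\lambda=2\delta^2$, this is $\Lambda\ge1/(4t_0)=(\e^\lambda-1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}(2)$]
Let $\alpha,\gamma$ be as in \eqref{ga}, and let $t_0=(2p-2)^\beta$. Define
\[
\si_n(t,x)=1+(\kappa-1)\chi_n(x-t^\gamma),\qquad n\ge1.
\]
For small $\vv$, $\si_n^\vv$ belongs to the class in the statement. Take $x=0$, $y=t_0^\gamma$ and $z=t_1^\gamma$. The path $t^\gamma$ and \eqref{ga} show that $2S_n(y,z)\le t_1^\alpha-t_0^\alpha$. We claim that
\begin{equation}\label{low}
\liminf_{n\to\infty}2S_n(0,z)\ge t_1^\alpha .
\end{equation}

The $\si_n$ decrease to the function $\si_\infty$ which equals $\kappa$ on the curve $\{x=t^\gamma\}$ and $1$ elsewhere. Almost minimizing paths $\phi_n$ are bounded in $H^1$. Along a subsequence realizing the lower limit, they converge uniformly and weakly in $H^1$ to a path $\phi$ from $0$ to $z$. For fixed $i$, weak lower semicontinuity and $\si_n\le\si_i$ for $n\ge i$ give
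\[
\int_{t_0}^{t_1}\frac{\phi'^2}{\si_i(t,\phi)^2}\,\dd t\le\liminf_{n\to\infty}2S_n(0,z).
\]
By monotone convergence the same holds for $\si_\infty$. Moreover,
\[
\frac{\phi'^2}{\si_\infty(t,\phi)^2}\ge\Big(\frac{\phi^2}t\Big)'\qquad\text{a.e.}
\]
Indeed, off the curve this says $(\phi'-\phi/t)^2\ge0$. At almost every time spent on the curve we have $\phi'=\gamma t^{\gamma-1}$, and both sides equal $\alpha t^{\alpha-1}$ by \eqref{ga}. Integration proves \eqref{low}.

Now Lemma \ref{L3} gives $t_1^\alpha\le p(t_1^\alpha-t_0^\alpha)+2\Lambda t_0^{1+\alpha}$. Since $t_1^\alpha-t_0^\alpha\le1$, we get
\[
t_0^\alpha\le p-1+2\Lambda t_0^{1+\alpha}.
\]
As $t_0^\alpha=2(p-1)$, this is $\Lambda\ge1/(4t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}(3)$]
Let $\mathcal N=\{3^{3^i}:i\ge0\}$, and define
\[
F_t=\bigcup_{N\in\mathcal N}[Nt-L,Nt],\qquad \si(t,x)=\sqrt{1+\operatorname{dist}(x,F_t)^2}.
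\]
This coefficient is at least $1$, locally bounded, and $1$-Lipschitz in $x$. Fix $N\in\mathcal N$ with $N\ge L+3$, and put $U(t)=X(t)-Nt$. We estimate the probability of $\{U(1)>1\}$ under the laws $\PP_{-L}$ and $\PP_y$ of the solutions starting at $-L$ and $y$. Let
\[
\varrho(r)=1+\operatorname{dist}(r,[-L,0])^2,\qquad h_\theta(r)=\exp\Big[\theta\int_0^r\frac{\dd s}{\varrho(s)}\Big],\quad\theta>0.
\]
Then $h_\theta$ is bounded and of class $C^2$, and $h_\theta(r)=\e^{\theta\arctan r}$ for $r\ge0$. The ratio $\omega=\si(t,Nt+r)^2/\varrho(r)$ lies in $(0,1]$. The generator $\mathscr L_t$ of $U$ satisfies
\begin{equation}\label{gen}
\mathscr L_th_\theta=\Big\{-\theta N+\frac\omega2(\theta^2-\theta\varrho')\Big\}\frac{h_\theta}\varrho .
\end{equation}
Since $\sqrt\varrho\,h_\theta'$ is bounded, the local martingale part of $h_\theta(U)$ is a martingale.

(a) For $\theta=N$, the braces in \eqref{gen} are at most
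\[
-\frac{N^2}2+\frac{N|\varrho'|}2\le\frac{\varrho'^2}8\le\frac\varrho2 .
\]
So $\mathscr L_th_N\le h_N/2$, and
\begin{equation}\label{up}
\PP_{-L}(U(1)>1)\le\E_{-L}h_N(U(1))\le\e^{1/2}h_N(-L)=\e^{1/2-NL}.
\end{equation}

(b) Let $h=h_{4N}$. For $r<0$ we have $\varrho'\le0$ and $h\le1$, so $\mathscr L_th\ge-4N^2$. For $r\ge0$, \eqref{gen} reads
\[
\mathscr L_th=\{-4N^2+\omega(8N^2-4Nr)\}\frac h{1+r^2}.
\]
Since $8N^2-4Nr\ge-r^2/2$, this is at least $-\{1+4N^2/(1+r^2)\}h$. If $\omega=1$, it is at least $-h$, because $4N^2-4Nr\ge-r^2$.

The element of $\mathcal N$ after $N$ is $N^3$. If $t\ge N^{-2}$ and $0\le r\le N^2t$, then $N^3t-L-(Nt+r)\ge r$. In that case $Nt$ is a point of $F_t$ nearest to $Nt+r$, so $\omega=1$. Altogether, for all $t\in[0,1]$ and $r\in\R$,
\[
\mathscr L_th\ge-V(t)h-4N^2,\qquad V(t):=1+\frac{4N^2}{1\lor(N^4t^2)} .
\]
As $\int_0^1V\dd t\le9$ and $\arctan y\ge\pi/2-1/y$, the Gronwall lemma gives
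\[
\E_yh(U(1))\ge\e^{-9}\e^{2\pi N-4N/y}-4N^2 .
\]
On the other hand, $h\le\e^{\pi N}+\e^{2\pi N}1_{(1,\infty)}$. Since $4/y\le2<\pi$, for all large $N$ we conclude that
\begin{equation}\label{down}
\PP_y(U(1)>1)\ge\e^{-10-4N/y}.
\end{equation}

Finally, let $f(\zeta)=1_{\{\zeta(-r_0)>N+1\}}$. If \eqref{H} held with a finite $\Phi$, then \eqref{up} and \eqref{down} would give
\[
N\Big(L-\frac{4p}y\Big)\le\Phi+10p+\frac12
\]
for all large $N\in\mathcal N$. This is impossible when $Ly>4p$.
\end{proof}

\end{document}
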